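\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=22cm,centering]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of M\"obius disjointness for a skew product]
{A short proof of M\"obius disjointness for a skew product
on a circle and the Heisenberg nilmanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

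\begin{abstract}
We give a short proof of the theorem of Lau and Ma that Sarnak's conjecture holds
for skew products on a circle and the Heisenberg nilmanifold, with no symmetry
condition. The hypotheses are unchanged, and the polynomial rate of rigidity is
obtained in the uniform norm. The same estimates recover their theorem on
sub-polynomial measure complexity.
\end{abstract}

\maketitle

\section{Introduction}

A flow $(X,T)$ consists of a compact metric space $X$ and a continuous map
$T:X\to X$. It is \emph{M\"obius disjoint} if the M\"obius function $\mu$ satisfies
\[
\lim_{N\to\infty}\frac1N\sum_{n\le N}\mu(n)f(T^nx)=0
\qquad\text{for all } f\in C(X),\ x\in X.
\]
Sarnak \cite{Sarnak} conjectured that every flow of zero topological entropy has this
property.

A much studied test case is the skew product $(x,y)\mapsto(x+\alpha,y+h(x))$ on
$\T^2=(\R/\Z)^2$, where one wants a result for every $\alpha$. Analytic $h$ were
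treated by Liu and Sarnak \cite{LS} under an extra hypothesis, and by Wang \cite{Wang}
in general. Huang, Wang and Ye \cite{HWY} reached $C^\infty$ by means of measure
complexity. Kanigowski, Lema\'nczyk and Radziwi{\l}{\l} \cite{KLR} proved that a
polynomial rate of rigidity (PR rigidity) implies M\"obius disjointness, and applied
this to $h\in C^{2+\varepsilon}$ of zero mean. With their criterion de Faveri
\cite{Faveri} covered all $h\in C^{1+\varepsilon}$. See \cite{CWZ} for recent results
on H\"older $h$ under further restrictions.

Huang, Liu and Wang \cite{HLW} replaced the circle fibre by the Heisenberg nilmanifold
$\Gamma\backslash G$, where
\[
[a,b,c]:=\begin{pmatrix}1&a&c\\0&1&b\\0&0&1\end{pmatrix},\qquad
G=\{[a,b,c]:a,b,c\in\R\},\qquad \Gamma=\{[a,b,c]:a,b,c\in\Z\}.
\]
Given $\alpha\in[0,1)$ and continuous $\varphi,\eta,\psi:\T\to\R$, the skew product is
the homeomorphism
\begin{equation}\label{S}
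S=S_\alpha:(t,\Gamma g)\mapsto\big(t+\alpha,\ \Gamma g\,[\varphi(t),\eta(t),\psi(t)]\big)
\end{equation}
of $\cX:=\T\times\Gamma\backslash G$. They proved M\"obius disjointness when the three
functions are $C^\infty$ and $\varphi=\eta$ has zero mean. He and Wang lowered the
smoothness (see the account in \cite[\S1]{LM}), and Ma and Wu \cite{MW} allowed $\eta$
to be a multiple of $\varphi$. Lau and Ma \cite{LM} then dispensed with any relation
between $\varphi$ and $\eta$.

The purpose of this paper is to give short proofs of the three theorems of \cite{LM}.
As in that paper, a continuous function $f:\T\to\R$ is called \emph{$C^s$-smooth} if
$\widehat f(u)\ll|u|^{-s}$ for $u\ne0$. The metric $d$ on $\cX$ is defined in
\S\ref{ss:metric}.

\begin{theorem}\label{thm:rigid}
Let $0<\varepsilon<1$. Suppose that $\psi$ is $C^{1+\varepsilon}$-smooth, and that
$\varphi,\eta$ are $C^{2+2\varepsilon}$-smooth with zero mean. If $\alpha$ is
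irrational, then
\[
\sup_{x\in\cX}d(S^rx,x)\ll r^{-\varepsilon/5}
\]
for all $r$ in an infinite subset of $\N$. In particular, $(\cX,S,\nu)$ has PR rigidity
for every $S$-invariant Borel probability measure $\nu$.
\end{theorem}

\begin{theorem}\label{thm:mobius}
For $\varphi,\eta,\psi$ as in Theorem~\ref{thm:rigid} and every $\alpha\in[0,1)$, the
flow $(\cX,S)$ is M\"obius disjoint.
\end{theorem}

\begin{theorem}\label{thm:complexity}
Suppose that $\varphi,\eta,\psi$ are $C^\infty$, that $\varphi,\eta$ have zero mean, and
that $\alpha$ is irrational. Then $(\cX,S,\nu)$ has sub-polynomial measure complexity
for every $S$-invariant Borel probability measure $\nu$.
\end{theorem}

\begin{remark}
These statements are due to Lau and Ma \cite[Theorems 1.1--1.3]{LM}, except for the
uniform bound in Theorem~\ref{thm:rigid}, where they have a bound in $L^2(\nu)$. Our
proofs of Theorems~\ref{thm:rigid} and~\ref{thm:complexity} are self-contained.
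Theorem~\ref{thm:mobius} uses the same two results on $\mu$ as \cite{LM}: the criterion
of \cite{KLR} and, for rational $\alpha$, the theorem of Green and Tao \cite{GT}.
\end{remark}

The difficulty lies in the double sum
$H_n(t)=\sum_{0\le l<j<n}\varphi(t+l\alpha)\eta(t+j\alpha)$, which appears in the
central coordinate of $S^n$. Lau and Ma estimate its mean square. This leads to sums
over four frequencies, which they treat in four ranges for each of two classes of
$\alpha$, with further subdivisions along the continued fraction of $\alpha$. Three
changes remove this analysis.
\begin{enumerate}
\item We bound the oscillation of $H_n$ pointwise by a product of two sums over a
\emph{single} frequency (Lemma~\ref{lem:H}).
\item We work at the times $q$ where $q^\tau\|q\alpha\|$ reaches a new minimum. For a
suitable $\tau$, one factor of the product is then $O(q^{-\tau}\log q)$
(Lemma~\ref{lem:record}), and the other is trivially $O(q^{\tau-\varepsilon})$.
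\item We compare $S^q$ with a central translation. This is an isometry, so the
comparison passes at once to multiples of $q$, and the mean of $H_q$ is never evaluated.
\end{enumerate}
The same comparison gives Theorem~\ref{thm:complexity}, with no conjugation and no
splitting into resonant and non-resonant parts.

Several ingredients are borrowed. The formulas \eqref{iterate}, \eqref{HFourier} and
\eqref{Kformula} are in \cite{LM}, as are the trivial bound for two large frequencies
and, in one range, the ordering of the two frequencies by size. Removing a mean by
Dirichlet's theorem is due to de Faveri \cite{Faveri}, who also separates well and badly
approximable $\alpha$ and sketches a uniform rigidity bound on $\T^2$. The spacing
argument in Lemma~\ref{lem:record} is the classical one from Vinogradov's method.
Bounding measure complexity with a grid goes back to \cite{HWY,HLW}.

\medskip
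\noindent\textbf{Notation.}
We put $e(x)=e^{2\pi ix}$ and let $\|x\|$ be the distance from $x$ to $\Z$, so that
$4\|x\|\le|1-e(x)|\le2\pi\|x\|$. The supremum norm is $|f|_\infty$, and
$\widehat f(u)=\int_\T f(t)e(-ut)\,dt$. Constants implied by $\ll$ and $O$ may depend on
$\alpha,\varphi,\eta,\psi$ and on the fixed exponents $\varepsilon,\tau,\sigma,s,B$.

\medskip
\noindent\textbf{Organization.}
Section~\ref{s:def} recalls two definitions, and Section~\ref{s:prep} sets up the metric
and the times $q$. Theorem~\ref{thm:rigid} is proved in
Sections~\ref{s:initial}--\ref{s:H}, Theorem~\ref{thm:mobius} in Section~\ref{s:mobius},
and Theorem~\ref{thm:complexity} in Section~\ref{s:complexity}.

\section{Rigidity and measure complexity}\label{s:def}

Let $T$ be a homeomorphism of a compact metric space $(X,d)$, and let $\nu$ be a
$T$-invariant Borel probability measure.

\subsection{PR rigidity}
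The system $(X,T,\nu)$ has \emph{PR rigidity} if, for each $f$ in some set spanning a
dense subspace of $C(X)$, there are $\delta>0$ and positive integers $r_1<r_2<\cdots$
with
\[
\lim_{n\to\infty}\sum_{|j|\le r_n^\delta}\|f\circ T^{jr_n}-f\|_{L^2(\nu)}^2=0 .
\]

\begin{proposition}[{\cite[Theorem 1.1]{KLR}}]\label{prop:KLR}
A homeomorphism that has PR rigidity for each of its invariant Borel probability
measures is M\"obius disjoint.
\end{proposition}

\subsection{Measure complexity}
Put $\bar d_n(x,y)=\frac1n\sum_{0\le m<n}d(T^mx,T^my)$. Let $s_n(\delta)$ be the least
number of open $\bar d_n$-balls of radius $\delta$ whose union has $\nu$-measure greater
than $1-\delta$. Following \cite{HWY}, the measure complexity is \emph{sub-polynomial} if
\[
\liminf_{n\to\infty}n^{-\kappa}s_n(\delta)=0\qquad\text{for all }\kappa,\delta>0 .
\]

\section{Some preparation}\label{s:prep}

\subsection{The Heisenberg group}
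Multiplication in $G$ is given by
\begin{equation}\label{law}
[a,b,c]\,[a',b',c']=[a+a',\ b+b',\ c+c'+ab'],
\end{equation}
and the elements $[0,0,c]$ are central. Fix a left-invariant metric $d_G$ inducing the
topology of $G$, such that $[a,0,0]$, $[0,a,0]$ and $[0,0,a]$ lie within distance $|a|$
of the identity. The metric used in \cite{HLW,LM} is of this kind. So is the
left-invariant Riemannian metric that is Euclidean at the identity. Since
$[a,b,c]=[0,b,0][a,0,0][0,0,c]$, we have $d_G(g,g[a,b,c])\le|a|+|b|+|c|$.

\subsection{A metric on $\cX$}\label{ss:metric}
Define $d$ by
\[
d\big((t,\Gamma g),(t',\Gamma g')\big)^2=\|t-t'\|^2+\inf_{\gamma\in\Gamma}d_G(g,\gamma g')^2 .
\]
As $[0,0,1]$ is central and lies in $\Gamma$,
\begin{equation}\label{dist}
d\big((t,\Gamma g),(t',\Gamma g[a,b,c])\big)\le\|t-t'\|+|a|+|b|+\|c\| .
\end{equation}
The \emph{central translation} $Z_c(t,\Gamma g)=(t,\Gamma g[0,0,c])$ is an isometry of
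$\cX$, by the left invariance of $d_G$. For maps $T,T':\cX\to\cX$ write
$d_\infty(T,T')=\sup_xd(Tx,T'x)$. Then
\begin{equation}\label{telescope}
d_\infty(T^k,Z_{kc})\le k\,d_\infty(T,Z_c)\qquad(k\ge0).
\end{equation}
This follows by induction from
$d(T^{k+1}x,Z_{(k+1)c}x)\le d(TT^kx,Z_cT^kx)+d(T^kx,Z_{kc}x)$.

\subsection{Record approximations}\label{ss:record}
From now on $\alpha$ is irrational, except in Section~\ref{s:mobius}. For $s>1$ put
\[
D_n(u)=\sum_{0\le j<n}e(ju\alpha),\qquad E_s(n)=\sum_{u\ne0}\frac{|D_n(u)|}{|u|^s}.
\]
We have $|D_n(-u)|=|D_n(u)|\le n$, and summing the geometric series gives
\begin{equation}\label{Dbound}
D_n(u)\ll\frac{\|nu\alpha\|}{\|u\alpha\|}
\le\frac{\min(1,\,|u|\,\|n\alpha\|)}{\|u\alpha\|}\qquad(u\ne0).
\end{equation}

For $\tau>0$ let
\[
\cQ_\tau=\big\{q\ge2:\ q^\tau\|q\alpha\|<u^\tau\|u\alpha\|\text{ for all integers }1\le u<q\big\}.
\]
Call $\tau$ \emph{admissible} if $\inf_{u\ge1}u^\tau\|u\alpha\|=0$. In that case
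$\cQ_\tau$ is infinite, and otherwise $\|u\alpha\|\gg|u|^{-\tau}$ for all $u\ne0$. By
Dirichlet's approximation theorem, every $\tau\in(0,1)$ is admissible.

\begin{lemma}\label{lem:record}
Let $q\in\cQ_\tau$.
\begin{enumerate}
\item[(a)] We have $\|q\alpha\|<q^{-\tau}$, and $\|u\alpha\|>1/(2q)$ for $0<|u|<q$.
\item[(b)] If $0\le\sigma\le\tau$ and $s>1+\sigma$, then $E_s(q)\ll q^{-\sigma}\log q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first bound follows on taking $u=1$ in the definition of $\cQ_\tau$. For
$0<u<q$, let $\beta,\beta'\in(-\frac12,\frac12)$ be the residues of $q\alpha,u\alpha$
modulo $1$. The definition gives $|\beta|<|\beta'|$. So the integer $q\beta'-u\beta$ is
nonzero, and $1\le|q\beta'-u\beta|<2q|\beta'|$.

(b) It suffices to show that, for every $U\in\N$,
\begin{equation}\label{partial}
\sum_{1\le u\le U}|D_q(u)|\ll U\,(U/q)^\sigma\log q .
\end{equation}
Indeed, the terms with $2^{k-1}<|u|\le2^k$ then contribute
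$O(2^{k(1+\sigma-s)}q^{-\sigma}\log q)$ to $E_s(q)$, and we can sum over $k\ge0$.

Consider a set of at most $q$ points of $\T$ with mutual distances at least $\rho$. Each
range $k\rho\le\|x\|<(k+1)\rho$ contains at most two of them. Thus at most two have
$\|x\|<\rho$, and the sum of $1/\|x\|$ over the others is $O(\rho^{-1}\log q)$.

If $U<q$, this applies to the points $0,\alpha,\dots,U\alpha$ with
$\rho=(q/U)^\tau\|q\alpha\|$, by the definition of $\cQ_\tau$. Only the point $0$ has
$\|x\|<\rho$, so \eqref{Dbound} gives
\[
\sum_{1\le u\le U}|D_q(u)|\ll U\|q\alpha\|\sum_{1\le u\le U}\frac1{\|u\alpha\|}
\ll U\,(U/q)^\tau\log q .
\]
This implies \eqref{partial}, as $\sigma\le\tau$.

If $U\ge q$, cover $[1,U]$ by at most $2U/q$ blocks of $q$ consecutive integers. By (a)
we may take $\rho=1/(2q)$ for the points $u\alpha$ of one block. Since
$D_q(u)\ll\min(q,1/\|u\alpha\|)$, each block contributes $O(q\log q)$. The total is
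$O(U\log q)$, which implies \eqref{partial}, as $\sigma\ge0$.
\end{proof}

\section{Initial steps for the proof of Theorem~\ref{thm:rigid}}\label{s:initial}

In this section $\varphi,\eta,\psi$ are $C^s$-smooth for some $s>1$, and
$\widehat\varphi(0)=\widehat\eta(0)=0$. All Fourier series below converge absolutely.

\subsection{The iterates of $S$}
By \eqref{S} and \eqref{law}, for $n\ge0$,
\begin{equation}\label{iterate}
S^n(t,\Gamma g)=\big(t+n\alpha,\ \Gamma gA_n(t)\big),\qquad
A_n=[\Phi_n,\xi_n,\Psi_n],\qquad \Psi_n=\Omega_n+H_n .
\end{equation}
Here $\Phi_n(t)$, $\xi_n(t)$, $\Omega_n(t)$ are the sums of $\varphi$, $\eta$, $\psi$
respectively over the points $t+j\alpha$ with $0\le j<n$, and
\[
H_n(t)=\sum_{0\le l<j<n}\varphi(t+l\alpha)\,\eta(t+j\alpha).
\]

\subsection{The distance to a central translation}
Let $c_n=\widehat\Psi_n(0)\in\R$ and
\[
\Delta_n=d_\infty(S^n,Z_{c_n}).
\]
We have $\widehat\Omega_n(u)=\widehat\psi(u)D_n(u)$, and likewise for $\Phi_n$ and
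$\xi_n$. Hence $\Phi_n$, $\xi_n$ and $\Omega_n-\widehat\Omega_n(0)$ are all $O(E_s(n))$.
As $A_n=[0,0,c_n][\Phi_n,\xi_n,\Psi_n-c_n]$, the bound \eqref{dist} yields
\begin{equation}\label{Delta}
\Delta_n\ll\|n\alpha\|+E_s(n)+|H_n-\widehat H_n(0)|_\infty .
\end{equation}

\subsection{The Fourier expansion of $H_n$}
Expanding $\varphi$ and $\eta$, we get
\begin{equation}\label{HFourier}
H_n(t)-\widehat H_n(0)=\sum_{\substack{u,v\ne0\\u+v\ne0}}
\widehat\varphi(u)\widehat\eta(v)K_n(u,v)\,e((u+v)t),
\end{equation}
where $K_n(u,v)=\sum_{0\le l<j<n}e((ul+vj)\alpha)$. Summation over $l$ gives
\begin{equation}\label{Kformula}
K_n(u,v)=\frac{D_n(v)-D_n(u+v)}{1-e(u\alpha)} .
\end{equation}
The substitution $(l,j)\mapsto(n-1-j,\,n-1-l)$ shows that $K_n(u,v)$ equals
$e((n-1)(u+v)\alpha)\overline{K_n(v,u)}$. Therefore
\begin{equation}\label{Ksym}
|K_n(u,v)|=|K_n(v,u)|\le n^2 .
\end{equation}

\section{Proof of Theorem~\ref{thm:rigid}}\label{s:rigid}

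The last term of \eqref{Delta} is controlled by the next lemma, which is proved in
Section~\ref{s:H}.

\begin{lemma}\label{lem:H}
Let $\varphi,\eta$ be $C^B$-smooth with zero mean, where $B>2$. For every $n\ge1$,
\[
|H_n-\widehat H_n(0)|_\infty\ll W_B(n)E_B(n)+n^{4-2B},
\qquad\text{where}\quad W_B(n)=\sum_{0<|u|<n}\frac1{|u|^B\|u\alpha\|}.
\]
\end{lemma}

Take $B=2+2\varepsilon$, and choose an admissible $\tau$ as follows.
\begin{itemize}
\item If $1+\varepsilon$ is admissible, let $\tau=1+\varepsilon$. Then $W_B(q)\ll q$ for
$q\in\cQ_\tau$, by Lemma~\ref{lem:record}(a).
\item If not, let $\tau=\varepsilon$. Here $\|u\alpha\|\gg|u|^{-1-\varepsilon}$, so
$W_B(q)\ll\sum_{u\ne0}|u|^{-1-\varepsilon}\ll1$.
\end{itemize}
In both cases $\cQ_\tau$ is infinite, and $W_B(q)\ll q^{\tau-\varepsilon}$ for
$q\in\cQ_\tau$. Since $B>1+\tau$ and $\tau\ge\varepsilon$, Lemma~\ref{lem:record}(b) gives
\[
E_B(q)\ll q^{-\tau}\log q,\qquad E_{1+\varepsilon}(q)\ll q^{-2\varepsilon/3}\log q .
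\]
By \eqref{Delta} with $s=1+\varepsilon$ and Lemma~\ref{lem:H}, every $q\in\cQ_\tau$
satisfies
\[
\Delta_q\ll q^{-\tau}+q^{-2\varepsilon/3}\log q+q^{-\varepsilon}\log q+q^{-4\varepsilon}
\ll q^{-\varepsilon/2}.
\]

Dirichlet's theorem provides an integer $1\le k\le q^{\varepsilon/4}$ with
$\|kc_q\|\le q^{-\varepsilon/4}$. Put $r=kq$, so that $q\le r\le q^{5/4}$. From
\eqref{telescope} and \eqref{dist},
\[
d_\infty(S^r,\id)\le k\Delta_q+\|kc_q\|\ll q^{-\varepsilon/4}\le r^{-\varepsilon/5}.
\]
These $r$ are unbounded, which proves the first assertion.

For $j\ge0$ we have
$d_\infty(S^{-jr},\id)=d_\infty(S^{jr},\id)\le j\,d_\infty(S^r,\id)$, by
\eqref{telescope} with $c=0$. So for every Lipschitz function $f$ and every $\nu$,
\[
\sum_{|j|\le r^{\varepsilon/10}}\|f\circ S^{jr}-f\|_{L^2(\nu)}^2
\ll_f r^{3\varepsilon/10-2\varepsilon/5}=r^{-\varepsilon/10}.
\]
Lipschitz functions are dense in $C(\cX)$, and PR rigidity follows. \qed

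\section{Proof of Lemma~\ref{lem:H}}\label{s:H}

By \eqref{HFourier} and the symmetry in \eqref{Ksym},
\[
|H_n-\widehat H_n(0)|_\infty\ll
\sum_{\substack{0<|u|\le|v|\\u+v\ne0}}\frac{|K_n(u,v)|}{|u|^B|v|^B}.
\]
The terms with $|u|\ge n$ contribute at most
$n^2\big(\sum_{|u|\ge n}|u|^{-B}\big)^2\ll n^{4-2B}$. For the other terms we use
\eqref{Kformula} together with $0<|u+v|\le2|v|$:
\[
\frac{|K_n(u,v)|}{|u|^B|v|^B}\ll\frac1{|u|^B\|u\alpha\|}
\bigg(\frac{|D_n(v)|}{|v|^B}+\frac{|D_n(u+v)|}{|u+v|^B}\bigg).
\]
For fixed $u$, the sum of the bracket over $v\ne0,-u$ is at most $2E_B(n)$. Summing over
$0<|u|<n$ gives $O(W_B(n)E_B(n))$. \qed

\section{Proof of Theorem~\ref{thm:mobius}}\label{s:mobius}

Theorem~\ref{thm:rigid} and Proposition~\ref{prop:KLR} settle the irrational case. For
rational $\alpha$ we show that $f(S^nx)$ is a nilsequence, so that the following result
applies.

\begin{proposition}[{\cite[Theorem 1.1]{GT}}]\label{prop:GT}
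Let $\Gamma_0$ be a discrete cocompact subgroup of a connected, simply connected
nilpotent Lie group $G_0$. For all $g_0,h_0\in G_0$ and $F\in C(\Gamma_0\backslash G_0)$,
\[
\sum_{n\le N}\mu(n)F(\Gamma_0g_0h_0^n)=o(N).
\]
\end{proposition}

\noindent
(The statement in \cite{GT} concerns Lipschitz functions on $G_0/\Gamma_0$. The form
above follows by inversion and uniform approximation.)

Let $\alpha=p/q$, and fix $(t,\Gamma g)\in\cX$ and $f\in C(\cX)$. Formula
\eqref{iterate} remains valid, and $A_{n+q}(t)=A_q(t)A_n(t)$ because $q\alpha\in\Z$.
Since $[a,b,c]^q=[qa,\,qb,\,qc+\binom q2ab]$, there is $h\in G$ with $h^q=A_q(t)$. Then
$P_n:=h^{-n}A_n(t)$ depends only on $n$ modulo $q$. Choose $\chi_l\in C(\T)$ equal to $1$
at $l/q$ and to $0$ at the other multiples of $1/q$ in $\T$, and define $F\in C(\cX)$ by
\[
F(\theta,\Gamma g')=\sum_{0\le l<q}\chi_l(\theta)\,f(t+l\alpha,\ \Gamma g'P_l).
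\]
Then $f(S^n(t,\Gamma g))=F(n/q,\,\Gamma gh^n)$ for all $n\ge0$. Now apply
Proposition~\ref{prop:GT} with $G_0=\R\times G$, $\Gamma_0=\Z\times\Gamma$, $g_0=(0,g)$
and $h_0=(1/q,h)$. \qed

\section{Proof of Theorem~\ref{thm:complexity}}\label{s:complexity}

\subsection{A grid}
Let $M_m=1+|\Phi_m'|_\infty+|\xi_m'|_\infty+|\Psi_m'|_\infty$. The definitions give
$M_m\ll1+m^2$. Also $|\Phi_m|_\infty,|\xi_m|_\infty\le M_m$, since these two functions
have zero mean.

Fix $L\in\N$. Write each $x\in\cX$ as $(t,\Gamma g)$, with $t$ and the three coordinates
of $g$ in $[0,1)$. Rounding these four numbers down to multiples of $1/L$ produces a
point $x^*=(t^*,\Gamma g^*)$, which takes at most $L^4$ values. By \eqref{law} we have
$g=g^*[a,b,c]$ with $a,b,c\ll1/L$, and $gA_m(t)=g^*A_m(t^*)[y_1,y_2,y_3]$ with
\begin{gather*}
y_1=a+\Phi_m(t)-\Phi_m(t^*),\qquad y_2=b+\xi_m(t)-\xi_m(t^*),\\
y_3=c+\Psi_m(t)-\Psi_m(t^*)+a\,\xi_m(t)-y_2\,\Phi_m(t^*).
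\end{gather*}
The mean value theorem and \eqref{dist} now give
\begin{equation}\label{grid}
d(S^mx,S^mx^*)\ll M_m^2/L\qquad(x\in\cX,\ m\ge0).
\end{equation}

\subsection{The case where some $\tau$ is not admissible}
Here $\|u\alpha\|\gg|u|^{-\tau}$. When $u$, $v$ and $u+v$ are nonzero, \eqref{Dbound} and
\eqref{Kformula} give
\[
D_m(u)\ll|u|^\tau,\qquad K_m(u,v)\ll(|u|+|v|)^{2\tau},
\]
uniformly in $m$. The Fourier coefficients of $\varphi,\eta,\psi$ decay faster than any
power. Differentiating \eqref{HFourier} and the series of $\Phi_m,\xi_m,\Omega_m$ term by
term, we find $M_m\ll1$. Given $\delta>0$, \eqref{grid} therefore supplies an $L$ such
that $\bar d_n(x,x^*)<\delta$ for all $x$ and $n$. Hence $s_n(\delta)\le L^4$ is bounded
in $n$.

\subsection{The case where every $\tau$ is admissible}
Given $\kappa,\delta>0$, fix an integer $\tau\ge3$ with $20/(\tau-2)<\kappa$, and let
$q\in\cQ_\tau$. Apply \eqref{Delta} and Lemma~\ref{lem:H} with $s=B=\tau+2$. By
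Lemma~\ref{lem:record}, $W_B(q)\ll q$ and $E_B(q)\ll q^{-\tau}\log q$, so
$\Delta_q\ll q^{2-\tau}$.

Put $n=q^{\tau-2}$ and $L=q^5$. Each $0\le m<n$ has the form $kq+l$ with
$0\le k<q^{\tau-3}$ and $0\le l<q$. By \eqref{telescope}, $S^{kq}$ lies within
$k\Delta_q$ of an isometry. Together with \eqref{grid} and $M_l\ll q^2$, this gives
\[
d(S^mx,S^mx^*)\le2k\Delta_q+d(S^lx,S^lx^*)\ll q^{\tau-3}q^{2-\tau}+q^4/L\ll1/q .
\]
Thus for all large $q\in\cQ_\tau$ we have $\bar d_n(x,x^*)<\delta$ for every $x$, and
$s_n(\delta)\le L^4=n^{20/(\tau-2)}$. As $\cQ_\tau$ is infinite,
$\liminf_{n}n^{-\kappa}s_n(\delta)=0$. \qed

\end{document}
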